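\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Frob}{\mathrm{Frob}}
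\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\spe}{\mathrm{sp}}

\title[A short proof of arithmetic level raising]{A short proof of the arithmetic level raising theorem for some unitary Shimura varieties mod $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sh_{1,n-1}$ be the reduction of a compact Shimura variety for $G(U(1,n-1)\times U(n-1,1))$ at a prime $p$ that is inert in the real quadratic field and split in the imaginary one. For $n=2,3$, Tao's arithmetic level raising theorem says that a higher Chow group of the supersingular locus maps onto the first Galois cohomology of the middle mod $\ell$ cohomology. We give a short proof. Its main step is an identity between degeneracy maps away from the supersingular locus, found by counting lines and planes in $\F_{p^2}^3$. We use no semistable model, weight spectral sequence or categorical local Langlands correspondence, and we allow two Satake parameters to have ratio $p$.
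\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Congruences between automorphic forms can often be seen in the supersingular locus of a Shimura variety. An arithmetic level raising theorem makes this precise: it says that cycles supported on this locus fill up a Galois cohomology group.

Following ideas of Ribet, Liu and Tian \cite{LT20} proved such a theorem for Hilbert modular varieties of odd dimension. Zhou \cite{Zho23} treated quaternionic Shimura varieties of even dimension by using higher Chow groups. Tao \cite{Tao24} carried this over to $G(U(1,n-1)\times U(n-1,1))$ for $n=2,3$. That proof computes the higher Chow group, blows up the models of parahoric and Iwahori level until they are semistable, and compares their weight spectral sequences. The sequel \cite{Tao26} treats all $n$ by means of Zhu's categorical local Langlands correspondence, Igusa stacks and Yang's Ihara lemma \cite{Yan25}. It assumes that $\ell$ is banal and, in our setting, imposes a condition on the Jordan--H\"older factors of the cohomology. Here we give a direct proof for $n=2,3$ that needs neither assumption.

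We now state the result. Let $E=E_0F$, with $E_0$ imaginary quadratic and $F$ real quadratic. Let $p$ be split in $E_0$ and inert in $F$, let $\p$ be a prime of $E$ above $p$, and put $q=p^2$. Fix a division algebra of dimension $n^2$ over $E$, split at $p$, with an involution of the second kind. As in \cite{HTX17,Tao24}, it gives unitary similitude groups $G_{1,n-1}$ and $G_{0,n}$ with the same finite adelic points $G(\mathbb A^\infty)$. Fix a neat level $K$ that is hyperspecial at $p$. The special fibers $\Sh_{1,n-1}$ and $\Sh_{0,n}$ are smooth and projective over $\F_q$, of dimensions $2n-2$ and $0$.

Let $\Pi$ be a regular algebraic conjugate self-dual cuspidal representation of $\mathrm{GL}_n(\mathbb A_E)$, with Satake parameters $\alpha_1,\dots,\alpha_n$ at $\p$. Let $\lambda\mid\ell$ be a prime of a coefficient field of $\Pi$, with valuation ring $\mathcal O_\lambda$ and residue field $k_\lambda$. Write $\bar\rho$ for the residual Galois representation and $\m$ for the associated maximal ideal of the unramified prime-to-$p$ Hecke algebra. We keep the standing assumption of \cite[Section 2]{Tao24} that $\ell$ is a good prime: it is unramified in $E$, and $K$ is hyperspecial at $\ell$.

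\begin{hypothesis}\label{hyp}
We make the following assumptions.
\begin{enumerate}
\item $\ell\nmid p(p^{2n-2}-1)$.
\item $\bar\rho$ is absolutely irreducible. For $a=0,1$, the group $H^i(\overline{\Sh}_{a,n-a},\mathcal O_\lambda)_\m$ vanishes outside the middle degree, where it is nonzero and torsion-free.
\item The $\alpha_i$ are distinct modulo $\lambda$.
\item The automorphic multiplicities $m_{1,n-1}(\pi)$ and $m_{0,n}(\pi)$ agree for all $\pi$ congruent to $\Pi$.
\item Frobenius, which acts on $\overline{\Sh}_{0,n}$ as a central Hecke operator at $p$, is trivial on $H^0(\overline{\Sh}_{0,n},k_\lambda)_\m$.
\end{enumerate}
\end{hypothesis}

This is \cite[Hypothesis 1.3]{Tao24}. There (5) is written as the congruence $\mathrm S_\p\equiv1$, with the similitude character at $p$ taken to be trivial, and it is used in the form above. The sequel states the triviality explicitly \cite[Theorem 1.2(3)]{Tao26}. See also Remark~\ref{rem:center}.

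By (2) and the Hochschild--Serre spectral sequence, the cycle class map defines the \emph{level raising map}
\begin{equation}\label{eq:LR}
\Ch^1(\Sh_{1,n-1}^{\rm ss},1,k_\lambda)_\m\longrightarrow H^{2n-1}(\Sh_{1,n-1},k_\lambda(n))_\m=H^1\big(\F_q,H^{2n-2}(\overline{\Sh}_{1,n-1},k_\lambda(n))_\m\big).
\end{equation}

\begin{theorem}\label{main}
Let $n=2$ or $3$. Under Hypothesis~\ref{hyp}, the map \eqref{eq:LR} is surjective.
\end{theorem}

This is \cite[Theorem 1.11]{Tao24}, without Hypothesis 1.5 of that paper on the ratios $\alpha_i/\alpha_j$. According to \cite[Remark 1.3]{Tao26}, the earlier proof also needs $\bar\rho\otimes\wedge^{n-1}\bar\rho^{\tau}$ to be absolutely irreducible, where $\tau$ generates $\mathrm{Gal}(E/E_0)$. We do not assume this. A reader who is willing to assume it can skip Appendix~\ref{app:galois}.

Here is the argument for $n=3$. Let $U$ be the complement of the supersingular locus in $X=\overline{\Sh}_{1,2}$. By duality, we must show that a class $x\in H^4_c(U)$ with Frobenius eigenvalue $q$ dies in $H^4(X)$. Over $U$, the special fiber of parahoric level is a chain of three copies of $U$. They are the graphs of commuting maps $\theta_1,\theta_2,\theta_3$, and Frobenius is $\theta_1\theta_3^{-1}$. Let $\delta_0,\delta_1,\delta_2$ be the degeneracy maps. The map $\delta_2$ is given by one formula on the first two copies and by another on the last two. The eigenvalue condition makes the two formulas agree, and we get
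\[
\delta_2x=\delta_0\theta_1^*\theta_2^*x+\delta_1\theta_1^*x .
\]
Since $x$ has compact support, this relation specializes to the generic fiber, with no need to compute nearby cycles. An Ihara lemma for this one relation then finishes the proof.

The identity and its use in place of the weight spectral sequences seem to be new. So do the intersection calculation in Section~\ref{sec:ihara} and the arguments of the two appendices. The rest is borrowed, as follows. The reduction to $U$ is also the first step of \cite{Tao26}. The $\theta_i$ are forms of the essential Frobenius maps of \cite{Zho23,Tao24}, and our counting is the classical proof of the congruence relation on the ordinary locus; see \cite{Moo04}. Deducing a definite Ihara lemma from the vanishing of cohomology is an idea found in \cite{Tho14,Tao24,Yan25}. The use of the affineness of the $\mu$-ordinary locus for this purpose is due to \cite{Tao24}, as is the use of Tate cycles at a second prime to reach the indefinite case. Replacing tame inertia by an algebraic torus, as in Appendix~\ref{app:galois}, is a device of Serre \cite{Ser86}.

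Section~\ref{sec:shimura} collects the results that we quote, and Section~\ref{sec:dieudonne} constructs the $\theta_i$ on lattices. Section~\ref{sec:chow} makes the reduction to $U$, and Section~\ref{sec:geometry} proves the identity. The Ihara lemma is proved in Section~\ref{sec:ihara} for $n=3$ and in Appendix~\ref{app:two} for $n=2$. Theorem~\ref{main} follows in Section~\ref{sec:proof}.

\subsection*{Notation and Conventions}
\begin{itemize}
\item Throughout, $n\in\{2,3\}$ and $d=2n-2$. We extend scalars to $k=\bar k_\lambda$, and cohomology has coefficients in $k$. Tate twists matter only for Galois actions.
\item By Hypothesis~\ref{hyp}(1), $\ell\geq5$ and $q\neq1$ in $k$. If $n=3$, then also $\ell\ge7$ and $q\neq-1$.
\item We put $X=\overline{\Sh}_{1,n-1}$ and $X_0=\overline{\Sh}_{0,n}$, both over $\overline\F_p$. The supersingular locus of $X$ is $S$, and $U=X\setminus S$. A subscript $\eta$ denotes the geometric generic fiber.
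\item We put $\Gamma=\mathrm{Gal}(\overline\Q/E_0)$ and $\Gamma_E=\mathrm{Gal}(\overline\Q/E)$. Frobenius elements are geometric.
\item A proper morphism that is bijective on geometric points is a universal homeomorphism, so it does not change \'etale cohomology. In characteristic $p$ we invert such morphisms by passing to perfections. Equalities of maps can then be checked on geometric points.
\end{itemize}

\section{Unitary Shimura varieties}\label{sec:shimura}

\subsection{Integral models}
The smooth model $\cX$ of $\Sh_{1,n-1}$ over $\Z_q$ parametrizes polarized abelian schemes $A$ with endomorphisms and level structure; see \cite[Section 2]{HTX17}. By Morita equivalence $A[\p^\infty]=\cG^{n}$, where $\cG$ is a $p$-divisible group of height $2n$ with an action of $\Z_q$. In signature $(a,n-a)$, the two eigencomponents of $\mathrm{Lie}\,\cG$ have ranks $n-a$ and $a$. A $\Z_q$-linear quasi-isogeny $\cG\to\cG'$ gives a new abelian scheme: change $A[\bar\p^\infty]$ dually, and transport the polarization and the level structure.

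Let $\cP$ be the model of parahoric level $K^1_\p$. For $n=3$, let $\cI$ be the model of Iwahori level. They parametrize chains
\[
\cG\to\cG'\to\cG/\cG[p]\qquad\text{and}\qquad\cG\to\cG'\to\cG''\to\cG/\cG[p]
\]
of groups of the given signature, in which $\cG\to\cG'$ and $\cG'\to\cG''$ have degree $q$. Both models are proper. They are flat with reduced special fiber \cite{Gor01}, hence normal.

Let $f_0,f_1\colon\cP\to\cX$ and $f_2\colon\cI\to\cX$ record $\cG$, $\cG'$ and $\cG''$, and let $r\colon\cI\to\cP$ forget $\cG''$. On generic fibers these maps are finite \'etale and defined over $E$. The \emph{degeneracy maps} $H^*(\cX_\eta)\to H^*(\cP_\eta)$ are
\[
\delta_0=f_0^*,\qquad\delta_1=f_1^*,\qquad\delta_2=r_*f_2^*.
\]
The Hecke operator $T_i$ sums over the quotients of $\cG$ by the $\Z_q$-submodules of $\cG[p]$ of order $q^i$. The \emph{Hecke polynomial} is $\sum_i(-1)^iq^{i(i-1)/2}T_it^{n-i}$. We use the same notation in signature $(0,n)$, where all the models are finite \'etale.

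\subsection{Cohomology}
Put
\[
H=H^d(X,k(n-1))=H^d(\cX_\eta,k(n-1)),\qquad\cA=H^0(X_0).
\]
Let $Z$ be the center of $G$. The finite group $\Delta=Z(\Q)\backslash Z(\mathbb A^\infty)/(K\cap Z(\mathbb A^\infty))$ acts on all our varieties. Let $\m^\vee$ be the ideal dual to $\m$ under Poincar\'e duality. It corresponds to the complex conjugate of $\bar\rho$.

The letter $\n$ denotes a pair consisting of $\m$ or $\m^\vee$ and a character $\omega\colon\Delta\to k^\times$, such that the generalized eigenspace $H_\n$ is nonzero. Hypothesis~\ref{hyp}(2) gives $H^i(X)_\n=0$ for $i\ne d$. Call a prime $p'\neq\ell$ \emph{suitable} if, like $p$, it is split in $E_0$ and inert in $F$, and $K$ is hyperspecial at $p'$.

\begin{proposition}\label{prop:galois}
There are a $\mathrm{Gal}(E/\Q)$-conjugate $V$ of $\bar\rho$, a character $\xi$ of $\Gamma_E$ and an integer $m>0$ with the following properties, where $V'=V^\tau$.
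\begin{enumerate}
\item The $\Gamma_E$-modules $\cA_\n$ and $H_\n$ have semisimplifications $\xi^{\oplus m}$ and $(\Hom(V',V)\otimes\xi)^{\oplus m}$.
\item If $n=2$, then $\cX$ and $\cP$ descend to $\Z_{(p)}$. The description of $H_\n$ then holds for $\Gamma$, with $\Hom(V',V)\otimes\xi$ extended to a twist of the tensor induction $V\otimes V'$.
\item At a suitable prime, the roots of the Hecke polynomial on $\cA_\n$ and on $H_\n$ are the eigenvalues of Frobenius on $V$, up to a common scalar and inversion.
\item $V$ and $V'$ lift to representations that are crystalline above $\ell$, with Hodge--Tate weights $0,\dots,n-1$ for each embedding.
\end{enumerate}
\end{proposition}

\begin{proof}
This is the reduction modulo $\lambda$ of standard results. Let $\pi$ contribute to either cohomology group in characteristic zero. By base change (\cite[Theorem VI.2.1]{HT01}, \cite{Lab11}) and \cite[Theorem 2.1.1]{BLGGT14}, it has a Galois representation $\rho_\pi$ that satisfies local-global compatibility and is crystalline with the stated weights. This gives (3) and (4).

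Kottwitz \cite[Theorem 1]{Kot92} computes Frobenius on the $\pi$-part of the cohomology at almost all primes of the reflex field; see \cite[Section 2]{HTX17} for the explicit form. By Chebotarev's theorem, in signature $(a,n-a)$ the semisimplified $\pi$-part is a multiple of
\[
\textstyle\wedge^a\rho_\pi\otimes\wedge^{n-a}\rho_\pi^\tau\otimes\chi_\pi\big(\binom a2+\binom{n-a}2\big).
\]
Here $\chi_\pi$ depends only on the central character of $\pi$. The multiplicity is $m_{a,n-a}(\pi)$ times a factor independent of $a$. Now (1) follows from Hypothesis~\ref{hyp}(2),(4) and the Brauer--Nesbitt theorem. In signature $(1,1)$ the reflex field is $\Q$, and Kottwitz's formula at the primes split in $E_0$ gives (2).
\end{proof}

\subsection{Supersingular cycles}
We quote the following from \cite[Section 4, Theorem 6.7 and the proof of Theorem 4.18]{HTX17}.

\begin{theorem}[Helm--Tian--Xiao]\label{thm:HTX}
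At a suitable prime $p'$, the supersingular locus is the union of the images of finite maps $Y_j\to\Sh_{1,n-1}$, for $1\le j\le n$. Each $Y_j$ is smooth and proper over $\Sh_{0,n}$, with geometrically connected fibers of dimension $n-1$. These correspondences parametrize $p'$-power isogenies, so they commute with changes of level away from $p'$. The composite of the resulting Gysin and restriction maps
\[
\cA^{n}\xrightarrow{\ \mathrm{Gys}\ }H\xrightarrow{\ \mathrm{Res}\ }\cA^{n}
\]
is a matrix of Hecke operators at $p'$. Its determinant is the discriminant of the Hecke polynomial at $p'$, up to sign and powers of $p'$ and $T_n$.
\end{theorem}

\section{Dieudonn\'e modules and partial Frobenius maps}\label{sec:dieudonne}

At a geometric point in characteristic $p$, let $D=D_1\oplus D_2$ be the covariant Dieudonn\'e module of $\cG$, with operators $\mathsf F$ and $\mathsf V$. Put
\[
\varphi=\mathsf F\mathsf V^{-1},\qquad\Lambda=D_2,\qquad M=\mathsf VD_1.
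\]
At a point of $X$ we have $M\subset\Lambda\supset\varphi M$, both of colength one. In particular $\varphi$ preserves the volume of lattices. At a point of $X_0$ we have $M=\Lambda=\varphi\Lambda$. Conversely, every pair of lattices in $D_2[1/p]$ of either kind gives a quasi-isogenous point of $X$ or $X_0$ \cite[Proposition 3.2]{HTX17}. We denote points by their lattices.

Let $\Phi(M,\Lambda)=(\varphi M,\varphi\Lambda)$. The $q$-Frobenius morphism replaces $D$ by $\mathsf V^{-2}D=p^{-1}\varphi D$, and likewise at $\bar\p$. So it equals $z\Phi$, where $z\in\Delta$ is the class of a scalar at $p$ and is the same for both signatures. Since $\Phi$ is the identity on $X_0$, we have
\begin{equation}\label{eq:omega}
\omega(z)=\xi(\Frob_\p).
\end{equation}

For the rest of this section the point lies in $U$, so no lattice is $\varphi$-stable. Then $M=\Lambda\cap\varphi^{-1}\Lambda$, and the point is determined by $\Lambda$. The lattices that occur are those for which $\Lambda\cap\varphi\Lambda$ has colength one in $\Lambda$. We call them \emph{admissible}.

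\begin{construction}
For an admissible lattice $\Lambda$, put
\[
\theta_1\Lambda=\Lambda+\varphi\Lambda,\qquad\theta_n\Lambda=\Lambda+\varphi^{-1}\Lambda.
\]
We have $\theta_1\Lambda=\varphi\theta_n\Lambda$, so these two lattices are distinct. Both contain $\Lambda$ with colength one, so they meet in $\Lambda$ and are admissible. The operations $\theta_1$ and $\theta_n$ commute. They are bijections, with inverses $\Lambda\cap\varphi^{-1}\Lambda$ and $\Lambda\cap\varphi\Lambda$. The lattice
\[
\theta_1^{-1}\theta_n^{-1}\Lambda=\varphi^{-1}\Lambda\cap\Lambda\cap\varphi\Lambda=M\cap\varphi M
\]
contains $p\Lambda$ and has colength two in $\Lambda$. For $n=3$, put $\theta_2\Lambda=p^{-1}(M\cap\varphi M)$. For both values of $n$ we then have
\begin{equation}\label{eq:theta}
\theta_1=\Phi\theta_n,\qquad\theta_1\cdots\theta_n\Lambda=p^{-1}\Lambda.
\end{equation}
\end{construction}

\begin{lemma}\label{lem:neighbors}
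The admissible lattices containing $\Lambda$ with colength one are $\theta_1\Lambda,\dots,\theta_n\Lambda$.
\end{lemma}

\begin{proof}
Let $\Lambda'$ be such a lattice other than $\theta_1\Lambda$ and $\theta_n\Lambda$. Then $\varphi\Lambda\not\subset\Lambda'$ and $\Lambda\not\subset\varphi\Lambda'$. Hence
\[
\Lambda'+\varphi\Lambda=\Lambda'+\varphi\Lambda'=\Lambda+\varphi\Lambda'.
\]
Multiplication by $p$ carries the left side into $\Lambda$ and the right side into $\varphi\Lambda$. So $p\varphi\Lambda'\subset\Lambda$ and $p\Lambda'\subset\varphi\Lambda$, that is, $p\Lambda'\subset M\cap\varphi M$. As $p\Lambda'$ has colength $n-1$ in $\Lambda$, we get $n=3$ and $\Lambda'=\theta_2\Lambda$.
\end{proof}

A point is $\mu$-ordinary when $\cG$ has both a multiplicative and an \'etale part. We call such a point \emph{ordinary}. Then $\cG$ is a product of $n$ isoclinic factors of height $2$, ordered from the multiplicative one to the \'etale one, and $\theta_i$ divides the $i$-th factor by its $p$-torsion. The ordinary locus is dense \cite{Wed99} and affine \cite{GN17}.

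\begin{lemma}\label{lem:ordinary}
If $n=2$, every point of $U$ is ordinary. If $n=3$, the non-ordinary locus of $U$ is $N_1\sqcup N_2$, where $N_i=\{\theta_i\Lambda=\theta_{i+1}\Lambda\}$.
\end{lemma}

\begin{proof}
On $\Lambda/p\Lambda$, the operator $\mathsf F^2=p\varphi$ has rank one, with image $p\theta_1\Lambda/p\Lambda$ and kernel $M/p\Lambda$. So $\cG$ has no multiplicative part exactly when $p\theta_1\Lambda\subset M$. We always have $p\theta_1\Lambda\subset\varphi M$, so the condition is $p\theta_1\Lambda\subset M\cap\varphi M$. This is impossible for $n=2$, and means $\theta_1\Lambda=\theta_2\Lambda$ for $n=3$. The \'etale part is treated in the same way, using $\mathsf V^2=p\varphi^{-1}$. The two loci are disjoint because $\theta_1\Lambda\neq\theta_3\Lambda$.
\end{proof}

\section{The higher Chow group}\label{sec:chow}

As in \cite{Tao24}, higher Chow groups with coefficients in $k$ are the homology groups of Bloch's cycle complex tensored with $k$. We need no explicit description of them.

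\begin{proposition}\label{prop:reduction}
The map \eqref{eq:LR} is surjective if the following map is zero:
\begin{equation}\label{eq:dual}
H^d_c(U,k(n-2))_{\m^\vee}^{\Frob_\p=1}\longrightarrow H^d(X,k(n-2)).
\end{equation}
\end{proposition}

\begin{proof}
Write $\Sh=\Sh_{1,n-1}$, a variety over $\F_q$. Its supersingular locus has pure dimension $n-1$. Let $S^\circ\subset\Sh^{\rm ss}$ be a dense smooth open subset, with complement $B$. Localization \cite{Blo94}, purity and the cycle class maps \cite{GL01} give a commutative diagram with exact rows:
\[
\begin{array}{ccccccc}
&&\Ch^1(\Sh^{\rm ss},1,k)&\to&\Ch^1(S^\circ,1,k)&\to&\Ch_{n-2}(B)\otimes k\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&H^{2n-1}_{\Sh^{\rm ss}}(\Sh,k(n))&\to&H^1(S^\circ,k(1))&\to&H^{2n}_B(\Sh,k(n)).
\end{array}
\]
Since $B$ has codimension at least $n$, the lower row begins with zero and the right vertical map is bijective. The middle one is bijective by Kummer theory, because $\Z(1)\simeq\mathbb G_m[-1]$ on a smooth variety. Hence the left one is surjective.

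So the image of \eqref{eq:LR} consists of all classes that vanish on $\Sh\setminus\Sh^{\rm ss}$. By Hochschild--Serre, it is enough that $H^d(X,k(n))_\m\to H^d(U,k(n))_\m$ be zero on Frobenius coinvariants. The Poincar\'e dual of this map on coinvariants is \eqref{eq:dual}.
\end{proof}

\section{Geometry of $\Sh_{1,n-1}(K^1_\p)$ away from the supersingular locus}\label{sec:geometry}

Let $P$ be the part of the geometric special fiber of $\cP$ that lies over $U$. By Lemma~\ref{lem:neighbors},
\[
P=P_1\cup\dots\cup P_n,\qquad P_i=\{\Lambda'=\theta_i\Lambda\},\qquad P_1\cap P_n=\emptyset.
\]
The subsets $P_1$ and $P_n$ are defined by $\Lambda\subset M'$ and by $\Lambda\subset\varphi M'$. For $n=3$, the subset $P_2$ is defined by $p\Lambda'\subset M\cap\varphi M$. These conditions are closed, since $M/p\Lambda$ and $\varphi M/p\Lambda$ are the fibers of subbundles of de Rham homology.

Thus $f_0,f_1\colon P_i\to U$ are proper and bijective. So $\theta_i=f_1f_0^{-1}$ is an automorphism of the perfection of $U$. It commutes with $\Delta$ and with the Hecke operators away from $p$. For $n=3$, the sets $N_i=f_0(P_i\cap P_{i+1})$ are closed and stable under all the $\theta_j$.

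We next define traces. Remove the supersingular points from the special fibers of $\cX$, $\cP$ and $\cI$. By Lemma~\ref{lem:neighbors}, the maps $f_i$ and $r$ become finite. Let $f$ be one of them. Its target is normal, so the constant sheaf $k$ is the direct image of its restriction to the generic fiber. Hence the generic trace extends uniquely to a map of sheaves $f_*k\to k$. To compute it at a point of the special fiber, lift the point to characteristic zero and sum over the specializations of the preimages of the lift.

In this way $\delta_i$ and $T_i$ are defined on $H^*_c(U)$. Extension by zero and proper base change give maps
\[
\spe\colon H^*_c(U)\to H^*(\cX_\eta)=H^*(X),\qquad\spe\colon H^*_c(P)\to H^*(\cP_\eta).
\]
They commute with $\delta_i$ and $T_i$, because these operators come from maps of sheaves on the integral models.

\begin{proposition}\label{prop:key}
Let $x\in H^*_c(U)$ satisfy $\Phi^*x=q^{n-2}x$.
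\begin{enumerate}
\item If $n=2$, then $\delta_1x=\delta_0\theta_1^*x$.
\item If $n=3$, then $\delta_2x=\delta_0\theta_1^*\theta_2^*x+\delta_1\theta_1^*x$.
\end{enumerate}
Moreover, for $n=3$ the Hecke polynomial on $H^*_c(U)$ is $(t-\theta_1^*)(t-q\theta_2^*)(t-q^2\theta_3^*)$.
\end{proposition}

\begin{proof}
By \eqref{eq:theta}, the assumption says that $\theta_1^*x=q^{n-2}\theta_n^*x$. For $n=2$ we have $P=P_1\sqcup P_2$ and $f_1=\theta_if_0$ on $P_i$, which gives (1).

Let $n=3$. Lift an ordinary point to a complete valuation ring with algebraically closed fraction field of characteristic zero. The points of $\cG[p]$ form a three-dimensional $\F_q$-space. The multiplicative and connected parts of $\cG$ give a line $l_0$ and a plane $h_0\supset l_0$ in this space. The position of a subspace relative to this flag tells us whether its closure has a multiplicative part and whether it is connected. So it determines the specialization:
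\[
\begin{array}{c|ccc|ccc}
\text{subspace}&l=l_0&l_0\neq l\subset h_0&l\not\subset h_0&h=h_0&h_0\ne h\supset l_0&h\not\supset l_0\\ \hline
\text{number}&1&q&q^2&1&q&q^2\\
\text{lattice}&\theta_1\Lambda&\theta_2\Lambda&\theta_3\Lambda&\theta_1\theta_2\Lambda&\theta_1\theta_3\Lambda&\theta_2\theta_3\Lambda
\end{array}
\]
Two maps from a sheaf to a constant sheaf are equal if they agree on a dense set of stalks. Hence formulas for a trace in terms of sections can be checked at ordinary points. The table gives
\[
T_1=\theta_1^*+q\theta_2^*+q^2\theta_3^*,\qquad T_2=\theta_1^*\theta_2^*+q\theta_1^*\theta_3^*+q^2\theta_2^*\theta_3^*,\qquad T_3=\theta_1^*\theta_2^*\theta_3^*,
\]
which is the last assertion.

The trace $r_*$ sums over the $q+1$ planes that contain a given line $l$. If $l\subset h_0$, the plane $h_0$ gives $\Lambda''=\theta_1\theta_2\Lambda$, and the other $q$ planes give $\Lambda''=\theta_3\Lambda'$. If $l\ne l_0$, the plane $l+l_0$ gives $\Lambda''=\theta_1\Lambda'$, and the other $q$ planes give $\Lambda''=\theta_2\theta_3\Lambda$.

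The first two formulas for $\Lambda''$ define sections of $r$ over $P_1\cup P_2$, and the last two define sections over $P_2\cup P_3$. Indeed, each formula is the closed condition that the second or third arrow of the chain lie in $P_1$ or in $P_3$. Therefore
\begin{align*}
\delta_2x&=\delta_0\theta_1^*\theta_2^*x+q\,\delta_1\theta_3^*x&&\text{on }P_1\cup P_2,\\
\delta_2x&=q\,\delta_0\theta_2^*\theta_3^*x+\delta_1\theta_1^*x&&\text{on }P_2\cup P_3.
\end{align*}
As $q\theta_3^*x=\theta_1^*x$, the identity (2) holds on both closed subsets.

These subsets meet in $P_2$. The restriction $H^*_c(P_1\cup P_2)\to H_c^*(P_2)$ is onto, since its composite with $f_0^*$ is bijective. By Mayer--Vietoris, $H^*_c(P)$ injects into $H^*_c(P_1\cup P_2)\oplus H^*_c(P_2\cup P_3)$. So (2) holds on $P$.
\end{proof}

\section{Ihara lemma for $n=3$}\label{sec:ihara}

In this section $n=3$. Fix $b=(b_1,b_2,b_3)\in(k^\times)^3$ with $b_1=qb_3$.

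\begin{definition}
A class $x$ in $\cA_\n$ or $H_\n$ is \emph{of type $b$} if the $T_i$ act on it by scalars, with Hecke polynomial $(t-b_1)(t-qb_2)(t-q^2b_3)$, and
\begin{equation}\label{eq:type}
\delta_2x=b_1b_2\,\delta_0x+b_1\delta_1x.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:ihara}
Under Hypothesis~\ref{hyp}, the following hold.
\begin{enumerate}
\item (Definite case) Every class of type $b$ in $\cA_\n$ is zero.
\item (Indefinite case) Every class of type $b$ in $H_\n$ is zero.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)]
Suppose that $x\ne0$ is of type $b$. By Hypothesis~\ref{hyp}(3), the roots $b_1=qb_3$, $qb_2$ and $q^2b_3=qb_1$ are distinct. So $b_2\neq b_1$ and $b_2\ne b_3$.

The ordinary locus is smooth and affine of dimension $4$, so its $H^3_c$ vanishes. By Lemma~\ref{lem:ordinary}, $H^3_c(U)$ injects into $H^3_c(N_1)\oplus H^3_c(N_2)$. Since $\theta_i=\theta_{i+1}$ on $N_i$, the triple $b$ is not a system of eigenvalues of $(\theta_1^*,\theta_2^*,\theta_3^*)$ on $H^3_c(U)$. We get a contradiction by using $x$ to show that it is one.

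\smallskip
\emph{Step 1: classes on $S$.} Let $L$ be a point of $X_0$, viewed as a $\varphi$-stable lattice. By the definition of $Y_j$ in \cite[Section 4]{HTX17}, its fiber over $L$ is
\[
Y_j(L)=\{(M,\Lambda): L\subset M\subset\Lambda\subset p^{-1}L,\ \mathrm{length}(\Lambda/L)=j\}.
\]
The operator $\varphi$ gives an $\F_q$-structure on $p^{-1}L/L$. So $Y_1(L)$ is a projective plane with coordinate $\Lambda/L$, and $Y_3(L)$ is the dual plane with coordinate $M/L$. The surface $Y_2(L)$ is the graph of the rational map $e\mapsto e\wedge\varphi e$ from the plane to its dual. This map is given by forms of degree $q+1$ that cut out the $q^2+q+1$ rational points. Hence $Y_2(L)$ is the blow-up of these points.

Let $h$ be the pullback to $Y_2(L)$ of the class of a line. Let $L'$ and $L''$ denote $\varphi$-stable lattices between $L$ and $p^{-1}L$, of length $1$ and $2$ over $L$. The exceptional curves are $C(L')=\{M=L'\}$. The strict transforms of the rational lines are $C'(L'')=\{\Lambda=L''\}$. In $S$, the curve $C(L')$ is identified with a line of $Y_1(L')$, and $C'(L'')$ with a line of $Y_3(pL'')$.

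Away from finitely many points there are no other identifications. Indeed, the fiber of $\nu\colon\bigsqcup Y_j(L)\to S$ over $(M,\Lambda)$ is the set of $\varphi$-stable $L$ with $p\Lambda\subset L\subset M$. Two such lattices with $j=2$ have sum $M$ and intersection $p\Lambda$. So, outside the finite set where $M$ and $\Lambda$ are both $\varphi$-stable, each $j$ occurs at most once in a fiber, and $j=1$ and $j=3$ do not both occur.

Taking the difference of the two branches maps the sheaf $\nu_*k/k$ to the sum of the constant sheaves on the curves $C$ and $C'$. This map is an isomorphism outside a finite set, hence an isomorphism on $H^2$. So a class in $H^2(\bigsqcup Y_j(L))$ comes from $H^2(S)$ exactly when it has equal degrees on identified curves.

Let $u(L)$ and $w(p^{-1}L)$ be the degrees of such a class on the lines of $Y_1(L)$ and $Y_3(L)$. The conditions along the curves $C$ say that its restriction to $Y_2(L)$ has the form
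\[
v(L)\,h-\sum_{L'}u(L')\,[C(L')].
\]
The conditions along the curves $C'$ then say that
\begin{equation}\label{eq:glue}
v(L)-w(L'')=\sum_{L\subset L'\subset L''}u(L').
\end{equation}
Thus $H^2(S)_\n$ maps onto the space $\cT$ of triples $(u,v,w)\in\cA_\n^3$ that satisfy \eqref{eq:glue}. On $\cT$, the map $\Phi^*$ is multiplication by $q$, and $(M,\Lambda)\mapsto(p^{-1}M,p^{-1}\Lambda)$ acts as $T_3$.

\smallskip
\emph{Step 2: the action of $\theta_1$.} Since $H^2(X)_\n=H^3(X)_\n=0$, the boundary map identifies $H^2(S)_\n$ with $H^3_c(U)_\n$. Let $y$ be a class in this space and put $y'=\theta_1^*y$. Denote their triples by $(u,v,w)$ and $(u',v',w')$.

Put $X'=\{\Lambda\ne\varphi\Lambda\}$ and $X''=\{M\neq\varphi M\}$. The formula $(M,\Lambda)\mapsto(\Lambda,\Lambda+\varphi\Lambda)$ extends $\theta_1$ to an isomorphism between the perfections of $X'$ and $X''$. Its graph is again given by the closed condition $\Lambda\subset M'$. We claim that
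\begin{equation}\label{eq:pull}
y'|_{S\cap X'}=\theta_1^*\big(y|_{S\cap X''}\big).
\end{equation}
Both sides have the same boundary in $H^3(X',j_!k)$, where $j\colon U\to X'$ is the inclusion. The complement of $X'$ has codimension $2$, so $H^2(X')_\n=H^2(X)_\n=0$. Hence this boundary map is injective on $\n$-parts, which proves the claim.

We evaluate \eqref{eq:pull} on two complete curves. A line of $Y_1(L)$ with no rational point lies in $X'$, and $\theta_1$ carries it isomorphically to a curve of class $h$ on $Y_2(L)$. Hence $u'=v$.

On $Y_2(L)\cap X'$, the map $\theta_1$ is the projection $Y_2(L)\to Y_3(L)$ to the dual plane. The preimage of a line with no rational point lies in $X'$. Its class is $h'=(q+1)h-\sum[C(L')]$, and
\[
h'\cdot h'=(q+1)^2-(q^2+q+1)=q.
\]
So $y'\cdot h'=q\,w(p^{-1}L)$. Altogether,
\begin{equation}\label{eq:action}
u'=v,\qquad(q+1)v'-T_1u'=qT_3w.
\end{equation}
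As $q+1\neq0$, these equations and \eqref{eq:glue} determine $(u',v',w')$ from $(u,v,w)$. So $\theta_1^*$ acts on the quotient $\cT$ of $H^3_c(U)_\n$. By \eqref{eq:theta}, so do $\theta_2^*$ and $\theta_3^*$.

\smallskip
\emph{Step 3: the eigenvector.} Evaluate \eqref{eq:type} at the pair $pL''\subset L$, and use $T_3x=b_1b_2b_3x$. We find
\[
\sum_{L\subset L'\subset L''}x(L')=b_3^{-1}x(L'')+b_1x(L).
\]
So $(u,v,w)=(x,\,b_1x,\,-b_3^{-1}x)$ lies in $\cT$. For this triple, \eqref{eq:action} gives $u'=b_1x$ and
\[
(q+1)v'=b_1(b_1+qb_2+qb_1)x-qb_1b_2x=(q+1)b_1^2x.
\]
Thus $\theta_1^*$ acts on the triple by $b_1$. By \eqref{eq:theta}, $\theta_3^*$ acts by $b_1/q=b_3$, and $\theta_2^*$ acts by $b_2$. This is the desired contradiction.
\end{proof}

For (2) we need to choose a second prime. The group $\Gamma$ acts on $\mathrm{Ind}_{\Gamma_E}^\Gamma V=V\oplus V'$, and each $g\in\Gamma\setminus\Gamma_E$ exchanges the two summands. Call such a $g$ \emph{regular} if $g^2$ has three distinct eigenvalues on $V$. Then $g^2$ is semisimple on $\Hom(V',V)$. Its fixed space $D_g$ is three-dimensional, and consists of the maps that send each eigenline $l\subset V'$ of $g^2$ into $gl$. By Hypothesis~\ref{hyp}(3), a Frobenius element $g_0\in\Gamma$ at $p$ is regular.

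\begin{lemma}\label{lem:regular}
Every irreducible $\Gamma_E$-subquotient of $\Hom(V',V)$ has a nonzero vector fixed by $g^2$, for some regular $g$.
\end{lemma}

If $\Hom(V',V)$ is irreducible, take $g=g_0$. The general case is proved in Appendix~\ref{app:galois}.

\begin{proof}[Proof of Theorem~\ref{thm:ihara}(2)]
The classes of type $b$ form a $\Gamma_E$-submodule $\cK\subset H_\n$. Suppose that it is nonzero. By Proposition~\ref{prop:galois}(1) and Lemma~\ref{lem:regular}, there is a regular $g$ such that $\xi(g^2)$ is an eigenvalue of $g^2$ on $\cK$.

By Chebotarev's theorem we may take $g$ to be a Frobenius element at a suitable prime $p'\ne p$. Then $g^2$ is a Frobenius element of $\Gamma_E$ at $p'$. By the same theorem, omitting the operators at $p'$ from the Hecke algebra does not change $H_\n$ or $\cA_\n$.

Let $H'\subset H_\n$ be the generalized eigenspace of $g^2$ for $\xi(g^2)$. It has dimension $3m$, and $\cA_\n$ has dimension $m$. Apply Theorem~\ref{thm:HTX} at $p'$. The map $\mathrm{Gys}$ commutes with Frobenius, so it sends $\cA_\n^3$ into $H'$. Since $g$ is regular, Proposition~\ref{prop:galois}(3) shows that $\mathrm{Res}\circ\mathrm{Gys}$ is bijective on $\cA_\n^3$. Comparing dimensions, we see that $\mathrm{Res}$ is injective on $H'$.

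But $\mathrm{Res}$ commutes with the operators $T_i$ and $\delta_i$ at $p$. So it sends a class of type $b$ to three classes of type $b$ in $\cA_\n$, which vanish by (1). Hence $\cK\cap H'=0$, contrary to the choice of $g$.
\end{proof}

\section{Arithmetic level raising theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first dispose of the central element $z$. Since $K$ is neat, $\Delta$ acts freely on $X_0$. So $\cA_\m$ is a nonzero projective module over the group algebra of $\langle z\rangle$. By Hypothesis~\ref{hyp}(5), $z$ acts trivially on it. Hence $z$ has order prime to $\ell$. Also $\omega(z)=1$ for every $\n$, because $\cA_\n\neq0$. Thus $z$ acts trivially on the $\n$-part of every cohomology group, and $\Frob_\p=\Phi^*$ on $H^d_c(U)_\n$.

By Proposition~\ref{prop:reduction}, it remains to show for each $\n$ that $\spe$ vanishes on
\[
I=\{x\in H^d_c(U)_\n:\Phi^*x=q^{n-2}x\}.
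\]
The commuting operators $\theta_i^*$ preserve $I$. Let $I_0\subset I$ be the largest subspace that is stable under them and killed by $\spe$. Suppose that $I_0\ne I$. Choose $x\in I$ whose image in $I/I_0$ is a common eigenvector, with eigenvalues $b_1,\dots,b_n$. Then $b_1=q^{n-2}b_n$, and $y=\spe(x)$ is nonzero by the maximality of $I_0$.

Apply $\spe$ to the identities of Proposition~\ref{prop:key}. If $n=3$, we find that $y$ is of type $b$, which contradicts Theorem~\ref{thm:ihara}(2). If $n=2$, we find that $\delta_1y=b_1\delta_0y$ and $\Phi^*y=y$, which contradicts Theorem~\ref{thm:two}. Hence $I_0=I$.
\end{proof}

\begin{remark}\label{rem:center}
Hypothesis~\ref{hyp}(5) was used only in the first paragraph of this proof. With no assumption on $z$, the same proof gives the theorem for the twisted $\F_q$-form of $X$ whose Frobenius is $\Phi$. Read as a statement about eigenvalues only, the congruence in \cite[Hypothesis 1.3(5)]{Tao24} says that $z$ is unipotent on $\cA_\m$. This is equivalent to our (5) when $z$ has order prime to $\ell$. In the remaining case we claim only the twisted statement; the proofs in \cite{Tao24,Tao26} also require $z$ to act trivially.
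\end{remark}

\appendix

\section{Ihara lemma for $n=2$}\label{app:two}

For $n=2$ the map $\theta_1$ comes from the Galois group, and no second prime is needed.

\begin{theorem}\label{thm:two}
Let $n=2$ and $b\in k$. If $y\in H_\n$ satisfies $\delta_1y=b\,\delta_0y$ and $\Phi^*y=y$, then $y=0$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:galois}(2), the kernel $\cK$ of $\delta_1-b\delta_0$ on $H_\n$ is a $\Gamma$-module. Let $g\in\Gamma$ be a Frobenius element at $p$, so that $g^2=\Frob_\p$. Choose an eigenbasis $e_1,e_2$ of $V$ for $g^2$, and put $e_i'=ge_i$.

On our twist of $V\otimes V'$, the element $g$ has eigenvalues $a_1,a_2$ on $e_1\otimes e_1'$ and $e_2\otimes e_2'$. It has eigenvalues $\pm\sqrt{a_1a_2}$ on the span of the other two basis vectors. By Hypothesis~\ref{hyp}(3) we have $a_1\neq a_2$, so the four eigenvalues are distinct. We also have $a_1a_2=\xi(g^2)$. By \eqref{eq:omega}, the corresponding eigenvalues of $\Phi^*$ on $H_\n$ are $qa_1/a_2$, $qa_2/a_1$, $q$ and $q$. Suppose that $y\ne0$. Since $q\ne1$, at least one of $a_1,a_2$ is an eigenvalue of $g$ on $\cK$.

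We claim that at most one is. The multiplicative subgroup of $\cG[p]$ deforms uniquely, so $f_0$ is \'etale along $P_1$. Hence $\cP$ is smooth there, and there is a restriction map $H^2(\cP_\eta)\to H^2(P_1)=H^2(U)$. Applying it to $\delta_1-b\delta_0$, we see that $\theta_1^*=b$ on the image of $\cK$ in $H^2(U)$.

The $p$-Frobenius morphism replaces $D$ by $\mathsf V^{-1}D$, and so replaces $\Lambda$ by $p^{-1}\varphi M=\theta_1\Lambda$. It therefore agrees with $\theta_1$ on $U$ up to an element of $\Delta$. Thus $g$ has a single eigenvalue on the image of $\cK$ in $H^2(U)$. The kernel of $H^2(X)\to H^2(U)$ is spanned by the classes of the supersingular curves. The map $\Phi$ preserves each of these curves, so $\Phi^*=q$ on this kernel. This proves the claim.

So $\cK$ has an irreducible subquotient $W$ on which, say, $a_1$ occurs and $a_2$ does not. A tensor product of two semisimple representations of dimension $2$ is semisimple when $\ell>2$ \cite{Ser94}. We may therefore regard $W$ as a submodule of $V\otimes V'$.

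The group $\Gamma$ acts on $V\otimes V'$ by similitudes of the determinant quadratic form. The vector $e_1\otimes e_1'$ lies in $W$ and is orthogonal to $W$. Since $W$ is irreducible, it is totally isotropic. So it consists of pure tensors, and lies in $e_1\otimes V'$ or in $V\otimes e_1'$. Then $ke_1$ or $ke_1'$ is stable under $\Gamma_E$, which contradicts the irreducibility of $\bar\rho$.
\end{proof}

\section{Choice of the second prime}\label{app:galois}

We prove Lemma~\ref{lem:regular}. Here $n=3$ and $\ell\geq7$. This is the only place where we use that $\ell$ is a good prime.

\smallskip
\emph{Step 1: an algebraic group.} Fix an inertia group above $\ell$ in $\Gamma_E$. Choose in it a lift $\sigma$, of order prime to $\ell$, of a topological generator of the tame quotient. Then $\sigma$ is semisimple on $V$ and $V'$. By Proposition~\ref{prop:galois}(4) and \cite[Th\'eor\`eme 5.3]{FL82}, its eigenvalues on $V$ have the form
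\[
\zeta^{\sum_{j=0}^{N-1}a_s(j)\ell^j}\qquad(s=1,2,3).
\]
Here $\zeta$ has order $\ell^N-1$, and $\{a_1(j),a_2(j),a_3(j)\}=\{0,1,2\}$ for each $j$. The same holds on $V'$, with the same $\zeta$ and with digits $a_s'(j)$.

Suppose that $|d_j|\le4$ and $\zeta^{\sum d_j\ell^j}=1$. Since $4<\ell-1$, the exponent is zero, and so $d_0=0$. This has two consequences. First, $\sigma^2$ has distinct eigenvalues on $V$, and also on $V'$. Second, let $\mu\colon\mathbb G_m\to\mathrm{SL}(V)\times\mathrm{SL}(V')$ act on the eigenlines of $\sigma$ with weights $a_s(0)-1$ and $a'_s(0)-1$. Then $\mu$ acts by scalars on each eigenspace of $\sigma$ in $\Hom(V',V)$. So $\mu$ preserves every $\Gamma_E$-submodule of $\Hom(V',V)$, and the same argument applies to its $\Gamma$-conjugates.

Let $\mathbf H$ be the connected algebraic group generated by these conjugates. It is normalized by $\Gamma$, and it preserves every $\Gamma_E$-submodule of $\Hom(V',V)$. The weights of $\mu$ on $V$ are distinct. By Clifford's theorem, either $V$ and $V'$ are irreducible under $\mathbf H$, or each is a sum of three distinct characters of $\mathbf H$.

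\smallskip
\emph{Step 2: the irreducible case.} Here $\mathbf H$ is semisimple, and its image in each factor is $\mathrm{SL}_3$ or $\mathrm{SO}_3$. If $\mathbf H$ has two simple factors, then $\Hom(V',V)$ is irreducible and we are done.

Otherwise $\mathbf H$ is of type $A_2$ or $A_1$. The module $V'$ is the twist of $V$ by the automorphism of $\mathbf H$ induced by $g_0$, so it is isomorphic to $V$ or $V^*$. Then $\Hom(V',V)$ has one of the usual decompositions into irreducible $\mathbf H$-modules, of dimensions $1+8$, $3+6$ or $1+3+5$.

Since $g_0$ is semisimple, it normalizes a Borel subgroup of $\mathbf H$ and a maximal torus in it \cite[Theorem 7.5]{Ste68}. So it commutes with the sum of the positive coroots, a cocharacter with three distinct weights on $V$. It follows that $D_{g_0}$ is the zero weight space of this cocharacter on $\Hom(V',V)$. Each summand listed above has a nonzero vector of weight zero. Hence $g=g_0$ works for every subquotient.

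\smallskip
\emph{Step 3: the monomial case.} Now $\Gamma$ permutes the six eigenlines of $\sigma$ in $V$ and $V'$, and $\Gamma_E$ is transitive on each set of three. We write elements of $\Hom(V',V)$ as matrices with respect to these lines. The image of $\Gamma_E$ has order prime to $\ell$, so every subquotient of $\Hom(V',V)$ is a quotient. It is therefore enough to show that the $\Gamma_E$-submodule $J=\sum_{g\ \mathrm{regular}}D_g$ is everything.

Suppose first that some $g\in\Gamma\setminus\Gamma_E$ permutes the six lines cyclically. For $j=1,3,5$, let $B_j$ be the space of matrices supported in the same three positions as $g^j$. Then $\Hom(V',V)=B_1\oplus B_3\oplus B_5$. A monomial matrix whose permutation is a $3$-cycle has distinct eigenvalues. So the elements $g\sigma^i$ and $g^5\sigma^i$ are regular. They lie in $J$, and they span $B_1$ and $B_5$.

We also have $g^3\in D_g\cap B_3$. If $\sigma$ is not scalar on $B_3$, it has a simple eigenvalue there. Projecting $g^3$ to that eigenline, we see that $J$ contains a matrix unit of $B_3$. Conjugating by $g^2$ gives the other two. If $\sigma$ is scalar on $B_3$, then on $V'$ the element $(g^3\sigma)^2$ is a multiple of $g^6\sigma^2$, hence of $\sigma^2$. So $g^3\sigma$ is regular, and $D_{g^3\sigma}=B_3$.

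Suppose finally that no such $g$ exists. Then $g_0^2$ preserves one of the three lines of $V'$ and the sum of the other two. So $D_{g_0}$ contains a matrix unit. Let $Q$ be the group of permutations induced by $\Gamma_E$ that are even on both sets of three lines. It is normalized by $\Gamma$ and is transitive on each set. If $Q$ has order $9$, it is transitive on the nine matrix positions, and we are done.

Otherwise $Q$ is generated by an element $c$ of order $3$. The permutation $g_0^2$ commutes with $c$, because $\mathrm{Aut}(Q)$ has order $2$. It is not a $3$-cycle on either set, so it is trivial. Hence $D_{g_0}$ contains all three matrix units in the support of $g_0$. The permutation $g_0$ inverts $c$, for otherwise $g_0c$ would be a $6$-cycle. So the three permutations $c^ig_0c^{-i}=c^{2i}g_0$ occupy disjoint matrix positions, and $J$ contains all nine matrix units. \qed

\end{document}
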